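\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{uremark}{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\GPD}{\textup{\textsc{Gpd}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
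\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\LFib}{\mathrm{LFib}}
\newcommand{\Cocart}{\mathrm{Cocart}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vop}{\mathrm{vop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tR}{\mathbf{Cocart}^{\mathrm{lax},\mathrm{R}}}
\newcommand{\tL}{\mathbf{Cart}^{\mathrm{opl},\mathrm{L}}}
\newcommand{\MonR}{\mathbf{MonCat}_{O}^{\mathrm{lax},\mathrm{R}}}
\newcommand{\MonL}{\mathbf{MonCat}_{O}^{\mathrm{opl},\mathrm{L}}}
\newcommand{\coop}{(1,2)\textup{-}\op}

\title{Perfect pairings and the calculus of mates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Haugseng, Hebestreit, Linskens and Nuiten: fibrewise right adjoints between cocartesian fibrations and fibrewise left adjoints between the dual cartesian fibrations form dual $(\infty,2)$-categories, naturally in the base. The proof applies one Yoneda lemma twice, first to the individual fibrations and then to the fibration formed by all of them. The description of the equivalence by mapping spaces, and hence by mates, comes directly out of the construction.
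\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the mate correspondence for diagrams of $\infty$-categories, in the fibrational form established by Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN}. In the classical situation \cite{KS} one starts with a lax square
\[
\begin{tikzcd}
C \arrow[r,"g"] \arrow[d,"k"'] & D \arrow[d,"l"] \arrow[dl,Rightarrow,shorten=1.5ex,"\rho"'] \\
C' \arrow[r,"g'"'] & D'
\end{tikzcd}
\]
in which $g$ and $g'$ have left adjoints $f$ and $f'$. The mate $\lambda\colon f'l\to kf$ of $\rho$ is usually defined by pasting with a unit and a counit. It can also be characterised by the commutativity of the square
\[
\begin{tikzcd}
\Map_C(fd,c) \arrow[r,"\sim"] \arrow[d,"u\,\mapsto\, k(u)\circ\lambda"'] & \Map_D(d,gc) \arrow[d,"v\,\mapsto\,\rho\circ l(v)"] \\
\Map_{C'}(f'ld,kc) \arrow[r,"\sim"] & \Map_{D'}(ld,g'kc).
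\end{tikzcd}
\]
From this point of view an adjunction is a single space-valued functor on $D^\op\times C$, corepresentable in each variable, and a pair of mates is a single map between two such functors. Neither adjoint is preferred. We will see that this symmetry accounts for all the coherences of the correspondence.

\subsection*{Parametrised adjunctions}
Let $C\to B$ be a cocartesian fibration, classified by a functor $F\colon B\to\Cat$. We write $C^\vop\to B$ for the cocartesian fibration classified by $F(-)^\op$, so that $C^\vee=(C^\vop)^\op\to B^\op$ is the cartesian fibration classified by $F$. The mapping spaces of the fibres assemble into a functor $h_C\colon C^\vop\times_BC\to\Gpd$.

Let $\tR(B)$ be the $(\infty,2)$-category of cocartesian fibrations over $B$, functors over $B$ that are right adjoints on each fibre, and natural transformations over $B$. The functors are not required to preserve cocartesian edges. Define $\tL(B)$ in the same way from cartesian fibrations and fibrewise left adjoints. We prove:

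\begin{introthm}\label{thm:A}
There are equivalences of $(\infty,2)$-categories
\[
\Adj\colon \tR(B)\xrightarrow{\ \sim\ }\big(\tL(B^\op)\big)^{\coop},
\]
natural in $B\in\Cat^\op$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item A cocartesian fibration $C$ is sent to its dual $C^\vee$.
\item The image $f\colon D^\vee\to C^\vee$ of a morphism $g\colon C\to D$ is characterised by an equivalence $h_C(f^\op-,-)\simeq h_D(-,g-)$ of functors on $D^\vop\times_BC$. In particular, $f_b$ is left adjoint to $g_b$ for every $b\in B$.
\item The oplax naturality squares of $f$ are the mates of the lax naturality squares of $g$.
\end{enumerate}
\end{introthm}

This is \cite[Theorem B]{HHLN}, which is Theorem 3.1.11 there, together with its supplements \cite[Proposition 3.2.7 and Theorem 3.3.2]{HHLN}. As in that paper, restricting to monoidal $\infty$-categories gives:

\begin{introcor}\label{cor:B}
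Passing to adjoints defines equivalences
\[
\MonR\simeq\big(\MonL\big)^{\coop},
\]
natural in the $\infty$-operad $O$, between the $(\infty,2)$-categories of $O$-monoidal $\infty$-categories with lax $O$-monoidal right adjoints and with oplax $O$-monoidal left adjoints.
\end{introcor}

The proof in \cite{HHLN} unstraightens diagrams of fibrations to functors into a product of two bases. It develops the theory of curved orthofibrations and Gray fibrations, dualises these in one variable, and recognises diagrams of adjoints as the functors that are fibrations of both kinds. Properties (2) and (3) then need separate arguments, using parametrised correspondences and interpolating edges respectively. Related strategies appear in the work of Gaitsgory and Rozenblyum \cite[Chapter 12]{GR} and of Ayala, Mazel-Gee and Rozenblyum \cite[Lemma B.5.7]{AMR}. Abell\'an, Gagna and Haugseng \cite{AGH} have extended the method to functors between arbitrary $(\infty,2)$-categories, a generality we do not consider.

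\subsection*{A pairing of pairings}
Our proof introduces no new class of fibrations. A \emph{pairing} of cocartesian fibrations $A$ and $C$ over $B$ is a functor $A\times_BC\to\Gpd$. A simple condition, symmetric in $A$ and $C$, singles out the \emph{perfect} pairings, and a Yoneda lemma shows that a perfect pairing identifies $A$ with $C^\vop$. Now consider the space
\[
P(A,C)\subseteq\Map(A\times_BC,\Gpd)
\]
of pairings that are fibrewise corepresentable in each variable. It is functorial in $A$, $C$ and $B$ by precomposition, so $P$ is itself a pairing, of two large cocartesian fibrations over $\Cat^\op$. The Yoneda lemma shows that $P$ is perfect. Applying it again, now to $P$, gives the equivalence on underlying $\infty$-categories together with its naturality in $B$. Naturality for the bases $B\times[n]$ then supplies the $2$-morphisms.

The closest earlier argument is that of Torii \cite{Torii}, to whom the idea of deducing such a duality from a perfect pairing is due. He proves Corollary~\ref{cor:B} for a fixed operad and on underlying $\infty$-categories. His pairing consists of functors between presheaf categories with Day convolution. Its construction needs both the covariant and the contravariant functoriality of these categories, the former resting on operadic Kan extensions. The pairing $P$ needs neither, is visibly symmetric, and has the base as one of its variables.

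The results on pairings that we use are also known. Over a point they are in \cite[\S5.2.1]{HA}, and over a general base they belong to Lurie's theory of dual fibrations \cite[\S\S8.6.4--8.6.5]{Ker}. We include their short proofs, using the model for fibrewise presheaves found in Heine's work \cite{Heine}. For ordinary categories, the view of adjunctions as maps between hom-pairings is developed by Shulman \cite{Shulman} in terms of the Chu construction. The contribution of this note is the observation that $P$ is a perfect pairing over $\Cat^\op$ (Proposition~\ref{prop:P}), and that Theorem~\ref{thm:A} follows from this.

\begin{uremark}
A separate result, \cite[Theorem E]{HHLN}, compares functors between fibrations with the (op)lax transformations defined by the Gray tensor product. We neither use nor reprove it. Combining it with Theorem~\ref{thm:A} translates the mate correspondence into that language, as in \cite[Corollary F]{HHLN}.
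\end{uremark}

\subsection*{Organisation}
Section~\ref{sec:pairings} proves the Yoneda lemma for perfect pairings. In Section~\ref{sec:adj} we apply it to $P$. Theorem~\ref{thm:A} is the combination of Theorems~\ref{thm:one} and~\ref{thm:two} with Proposition~\ref{prop:mates}, and Corollary~\ref{cor:B} is deduced at the end.

\subsection*{Conventions}
We work with $\infty$-categories model-independently. The $\infty$-categories of small spaces and small $\infty$-categories are $\Gpd$ and $\Cat$, and $\GPD$ is that of large spaces. We write $\Ar(K)=\Fun([1],K)$, and $\Nat$ for a space of natural transformations. The fibres of a cocartesian fibration $C\to B$ are denoted $C_b$, and $c\to\beta_!c$ is a cocartesian lift of $\beta\colon b\to b'$. The space of morphisms lying over $\beta$ is $\Map^\beta$. We fix three nested universes, since Section~\ref{sec:pairings} will be applied once to large $\infty$-categories, with $\GPD$ in place of $\Gpd$.

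\section{Pairings of cocartesian fibrations}\label{sec:pairings}

In \S\ref{subsec:background} we list the standard facts on which the proof rests. We use them in \S\ref{subsec:families} to describe space-valued functors on a fibre product, and in \S\ref{subsec:perfect} to prove the Yoneda lemma for perfect pairings.

\subsection{Background}\label{subsec:background}
Given $\phi\colon K\to\Gpd$, an element $u\in\phi(x)$ is \emph{universal} if the transformation $\Map_K(x,-)\to\phi$, $v\mapsto\phi(v)(u)$, is an equivalence. In this case $\phi$ is called \emph{corepresentable}, and by the Yoneda lemma evaluation at $u$ is an equivalence $\Nat(\phi,\psi)\to\psi(x)$ for every $\psi$. A functor $g\colon K\to L$ has a left adjoint if and only if $\Map_L(y,g-)$ is corepresentable for all $y\in L$. The functor $\Map_K$ classifies the twisted arrow left fibration $\Tw(K)\to K^\op\times K$, which is functorial in $K$ (see \cite[\S5.2.1]{HA}, where the opposite convention is used).

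Let $\Cocart(B)$ be the $\infty$-category of cocartesian fibrations over $B$ and functors preserving cocartesian edges. Straightening is an equivalence $\Cocart(B)\simeq\Fun(B,\Cat)$, under which left fibrations correspond to functors to $\Gpd$ \cite[\S3.2]{HTT}. It is natural in $B$ \cite[Appendix A]{GHN}. We also need to recognise left fibrations fibrewise.

\begin{lemma}\label{lem:left}
Let $p\colon C\to B$ be a cocartesian fibration. A functor $q\colon E\to C$ is a left fibration if and only if $pq$ is a cocartesian fibration, $q$ preserves cocartesian edges, and each $q_b\colon E_b\to C_b$ is a left fibration. In this case the $pq$-cocartesian edges are exactly the edges lying over $p$-cocartesian ones.
\end{lemma}

\begin{proof}
If $q$ is a left fibration, then every edge of $E$ is $q$-cocartesian. So every lift of a $p$-cocartesian edge is $pq$-cocartesian \cite[Proposition 2.4.1.3]{HTT}. Such lifts exist with any given source, which gives the forward implication and the last claim. Conversely, the conditions imply that $q$ is a locally cocartesian fibration \cite[Proposition 2.4.2.11]{HTT}. Its fibres are spaces, so all edges of $E$ are locally $q$-cocartesian. Hence $q$ is a left fibration \cite[Propositions 2.4.2.8 and 2.4.2.4]{HTT}.
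\end{proof}

\subsection{Families of space-valued functors}\label{subsec:families}
Fix a cocartesian fibration $C\to B$, classified by $F\colon B\to\Cat$. Given $X\to B$, a functor $H\colon X\times_BC\to\Gpd$ and an object $x\in X$ over $b$, we write $H(x,-)$ for the resulting functor on the \emph{fibre} $C_b$. The notation $H(-,c)$ is used in the same way.

\begin{construction}
Let $\LFib\subseteq\Ar(\Cat)$ be the full subcategory of left fibrations, and let
\[
\widehat C=B\times_{\Cat}\LFib
\]
be the pullback of the target functor along $F$. An object of $\widehat C$ over $b$ is a left fibration $E\to C_b$, or equivalently a functor $\phi\colon C_b\to\Gpd$. A morphism over $\beta\colon b\to b'$ from $E$ to $E'$ is a functor $E\to E'$ covering $\beta_!$, that is, a functor $E\to C_b\times_{C_{b'}}E'$ over $C_b$. Thus
\[
\Map^\beta_{\widehat C}(\phi,\phi')\simeq\Nat(\phi,\phi'\circ\beta_!).
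\]
\end{construction}

\begin{lemma}\label{lem:curry}
There is an equivalence
\[
\Map(X\times_BC,\Gpd)\simeq\Map_{/B}(X,\widehat C),\qquad H\longmapsto\widehat H,
\]
natural in $X\in\Cat/B$. Here $\widehat H(x)=H(x,-)$. For $\xi\colon x\to x'$ over $\beta\colon b\to b'$, the transformation $\widehat H(\xi)\colon H(x,-)\to H(x',\beta_!-)$ is obtained by applying $H$ to the natural family of morphisms $(\xi,\,c\to\beta_!c)$, $c\in C_b$.
\end{lemma}

\begin{proof}
Functors $H$ correspond to left fibrations $E\to X\times_BC$. By Lemma~\ref{lem:left} these are the morphisms of $\Cocart(X)$ with target $X\times_BC$ that are fibrewise left fibrations. Straightening over $X$ identifies them with the natural transformations with target $F|_X$ whose components are left fibrations, and so with the lifts of $F|_X$ to $\LFib$. Each step is natural for pullback in $X$. The lift associated with $E$ sends $x$ to $E_x\to C_b$ and $\xi$ to the cocartesian transport $E_x\to E_{x'}$. By the last claim of Lemma~\ref{lem:left}, this transport is given by lifting the morphisms $(\xi,\,c\to\beta_!c)$ to $E$.
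\end{proof}

\begin{construction}\label{con:hom}
Recall that $C^\vop$ is classified by $F(-)^\op$. The natural left fibration $\Tw(F(-))\to F(-)^\op\times F(-)$ lifts the classifying functor of $C^\vop\times_BC$ to $\LFib$. By Lemma~\ref{lem:curry}, applied to this cocartesian fibration with $X=B$, it determines a functor
\[
h_C\colon C^\vop\times_BC\longrightarrow\Gpd.
\]
Over $b$ this restricts to $\Map_{C_b}$. On the cocartesian lifts of $\beta\colon b\to b'$ it gives the transformation $\Map_{C_b}(x,y)\to\Map_{C_{b'}}(\beta_!x,\beta_!y)$ induced by the functor $\beta_!$.
\end{construction}

\subsection{Perfect pairings}\label{subsec:perfect}
We now characterise $h_C$ by a condition that treats its two variables alike; compare \cite[Definition 8.6.4.1, Tag 04D1]{Ker}.

\begin{definition}
A \emph{pairing} of cocartesian fibrations $A\to B$ and $C\to B$ is a functor $h\colon A\times_BC\to\Gpd$. An element $u\in h(a,c)$ is \emph{biuniversal} if it is universal for both $h(a,-)$ and $h(-,c)$. The pairing is \emph{perfect} if the following hold.
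\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For every $a\in A$ some $h(a,c)$ contains a biuniversal element, and likewise for every $c\in C$.
\item\label{P2} For every $\beta\colon b\to b'$, $a\in A_b$ and $c\in C_b$, the map $h(a,c)\to h(\beta_!a,\beta_!c)$ induced by the cocartesian lifts of $\beta$ preserves biuniversal elements.
\end{enumerate}
We denote the map in \ref{P2} by $u\mapsto\beta_!u$.
\end{definition}

\begin{observation}\label{obs:perfect}
Perfect pairings remain perfect after exchanging the two variables, and after base change along any $B'\to B$. The pairing $h_C$ is perfect: its biuniversal elements are the equivalences in the fibres of $C$, and the functors $\beta_!$ preserve these.
\end{observation}

The following Yoneda lemma (compare \cite[Corollary 8.6.5.19, Tag 04EB]{Ker}) contains the only computation needed to construct $\Adj$.

\begin{proposition}\label{prop:yoneda}
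Let $h\colon A\times_BC\to\Gpd$ be a perfect pairing. For every functor $X\to B$ the map
\[
\Map_{/B}(X,A)\longrightarrow\Map(X\times_BC,\Gpd),\qquad g\longmapsto h(g-,-),
\]
is an inclusion of path components. Its image consists of those $H$ for which $H(x,-)$ is corepresentable for all $x\in X$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:curry} identifies the map with composition with $\widehat h\colon A\to\widehat C$. By \ref{P1} the essential image of $\widehat h$ consists exactly of the corepresentable functors. It remains to show that $\widehat h$ is fully faithful, which we may check on the spaces of morphisms over each $\beta\colon b\to b'$.

Let $a\in A_b$ and $a'\in A_{b'}$, and choose a biuniversal element $u\in h(a,c)$. Consider
\[
\Map_{A_{b'}}(\beta_!a,a')\xrightarrow{\ \sim\ }\Map_A^\beta(a,a')\xrightarrow{\ \widehat h\ }\Nat\big(h(a,-),h(a',\beta_!-)\big)\xrightarrow{\ \sim\ }h(a',\beta_!c).
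\]
The first map is composition with the cocartesian edge $a\to\beta_!a$. The last is evaluation at $u$, which is an equivalence because $u$ is universal for $h(a,-)$. By Lemma~\ref{lem:curry} the composite is $v\mapsto h(v,\id)(\beta_!u)$. This is an equivalence, since $\beta_!u$ is universal for $h(-,\beta_!c)$ by \ref{P2}. Hence so is the middle map.
\end{proof}

\begin{corollary}\label{cor:unique}
A pairing $h\colon A\times_BC\to\Gpd$ is perfect if and only if $h\simeq h_C(e-,-)$ for an equivalence $e\colon A\to C^\vop$ over $B$. Such an $e$ straightens to equivalences $A_b\simeq C_b^\op$, natural in $b\in B$.
\end{corollary}

\begin{proof}
If $h$ is perfect, then by Proposition~\ref{prop:yoneda} the pairs $(A,h)$ and $(C^\vop,h_C)$ represent the same functor on $\Cat/B$, which gives $e$. The converse and the last claim hold because an equivalence over $B$ preserves cocartesian edges.
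\end{proof}

\section{Adjunctions in families}\label{sec:adj}

We construct the pairing $P$ and prove that it is perfect in \S\ref{subsec:P}. The equivalence of Theorem~\ref{thm:A} is read off in \S\ref{subsec:adj}. In \S\ref{subsec:mates} we identify its effect on naturality squares and deduce Corollary~\ref{cor:B}.

\subsection{The pairing of pairings}\label{subsec:P}
Let $\cR(B)\subseteq\Cat/B$ be the subcategory of cocartesian fibrations and fibrewise right adjoints, and $\cL(B)\subseteq\Cat/B$ that of cartesian fibrations and fibrewise left adjoints. Both are functors of $B\in\Cat^\op$ by pullback, and taking opposites gives a natural equivalence $\cR(B)\simeq\cL(B^\op)$.

Explicitly, let $\cR\subseteq\Ar(\Cat)$ be the subcategory whose objects are the cocartesian fibrations and whose morphisms are the squares inducing right adjoints on all fibres. A square $C'\to C$ over $\varphi\colon B'\to B$ lies in $\cR$ if and only if $C'\to\varphi^*C$ does. So the target functor $\cR\to\Cat$ is a cartesian fibration whose cartesian edges are the pullback squares, and $B\mapsto\cR(B)$ is its straightening. Therefore $\cR^\op\to\Cat^\op$ is the cocartesian fibration classified by $B\mapsto\cR(B)^\op$.

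\begin{construction}
For cocartesian fibrations $A$ and $C$ over $B$, let
\[
P(A,C)\subseteq\Map(A\times_BC,\Gpd)
\]
be the union of the components of those $H$ for which all the functors $H(a,-)$ and $H(-,c)$ are corepresentable. The right-hand side is a contravariant functor of the diagram $A\to B\leftarrow C$. Precomposition with a right adjoint preserves corepresentable functors, so the spaces $P(A,C)$ form a subfunctor on $(\cR\times_\Cat\cR)^\op$. We thus obtain a pairing of large cocartesian fibrations
\[
P\colon\cR^\op\times_{\Cat^\op}\cR^\op\longrightarrow\GPD.
\]
On cocartesian edges it acts by base change of pairings.
\end{construction}

\begin{proposition}\label{prop:P}
The pairing $P$ is perfect, and its biuniversal elements are exactly the perfect pairings.
\end{proposition}

\begin{proof}
Let $h\colon A\times_BC\to\Gpd$ be perfect. It lies in $P(A,C)$ by \ref{P1}. We claim that it is universal for $P(-,C)\colon\cR(B)^\op\to\GPD$, that is, that
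\[
\Map_{\cR(B)}(X,A)\longrightarrow P(X,C),\qquad g\longmapsto h(g-,-),
\]
is an equivalence for all $X\in\cR(B)$. By Proposition~\ref{prop:yoneda} we need only check that a functor $g\colon X\to A$ over $B$ is a fibrewise right adjoint if and only if all the functors $h(g-,c)$ are corepresentable. By \ref{P1}, the functors $h(-,c)$ with $c\in C_b$ are, up to equivalence, exactly the functors $\Map_{A_b}(a,-)$ with $a\in A_b$. So the condition says that every $\Map_{A_b}(a,g_b-)$ is corepresentable, which means that each $g_b$ has a left adjoint. This proves the claim. Exchanging the variables shows that $h$ is also universal for $P(A,-)$, so it is biuniversal.

In particular $h_C\in P(C^\vop,C)$ and its transpose in $P(C,C^\vop)$ are biuniversal for every $C$, so $P$ satisfies \ref{P1}.

Conversely, let $H\in P(A,C)$ be biuniversal. Then $(A,H)$ and $(C^\vop,h_C)$ both represent $P(-,C)$. Hence $H\simeq h_C(e-,-)$ for an equivalence $e$ over $B$, and $H$ is perfect. Condition \ref{P2} for $P$ now says that perfect pairings are stable under base change, which is part of Observation~\ref{obs:perfect}.
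\end{proof}

\subsection{Passing to adjoints}\label{subsec:adj}
We first treat the underlying $\infty$-categories.

\begin{theorem}\label{thm:one}
There are equivalences $\Adj\colon\cR(B)\to\cL(B^\op)^\op$, natural in $B\in\Cat^\op$, with $\Adj(C)\simeq C^\vee$. For $g\colon C\to D$ in $\cR(B)$, the functor $f=\Adj(g)\colon D^\vee\to C^\vee$ is characterised by an equivalence
\begin{equation}\label{eq:theta}
h_C(f^\op-,-)\simeq h_D(-,g-)
\end{equation}
of functors $D^\vop\times_BC\to\Gpd$. In particular $f_b$ is left adjoint to $g_b$ for all $b\in B$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:unique} to the perfect pairing $P$, with its variables exchanged. This gives equivalences $e\colon\cR(B)^\op\to\cR(B)$, natural in $B$, together with equivalences
\begin{equation}\label{eq:rep}
\Map_{\cR(B)}(A,eC)\simeq P(A,C),
\end{equation}
natural in $(A,C)\in\cR^\op\times_{\Cat^\op}\cR^\op$. We define $\Adj$ by composing $e$ with the natural equivalence $(-)^\op\colon\cR(B)\simeq\cL(B^\op)$.

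By Proposition~\ref{prop:P} the functor $P(-,C)$ is also represented by $(C^\vop,h_C)$. This identifies $eC$ with $C^\vop$, and so $\Adj(C)$ with $C^\vee$, in such a way that \eqref{eq:rep} becomes $k\mapsto h_C(k-,-)$. Naturality of \eqref{eq:rep} along $g\colon C\to D$ gives a commutative square
\[
\begin{tikzcd}
\Map_{\cR(B)}(D^\vop,D^\vop) \arrow[r,"\sim"] \arrow[d,"e(g)\circ-"'] & P(D^\vop,D) \arrow[d,"(\id\times g)^*"] \\
\Map_{\cR(B)}(D^\vop,C^\vop) \arrow[r,"\sim"] & P(D^\vop,C).
\end{tikzcd}
\]
Since $e(g)=f^\op$, following the identity of $D^\vop$ around this square yields \eqref{eq:theta}. That equivalence determines $f$ by Proposition~\ref{prop:yoneda}. Over $b$ it reads $\Map_{C_b}(f_b-,-)\simeq\Map_{D_b}(-,g_b-)$, which is an adjunction $f_b\dashv g_b$.
\end{proof}

We use the same definition of the $(\infty,2)$-categories as \cite[\S3.1]{HHLN}. As there, it allows us to treat $2$-morphisms by varying the base.

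\begin{definition}
Let $\cR_{[n]}(B\times[n])\subseteq\cR(B\times[n])$ and $\cL_{[n]}(B\times[n])\subseteq\cL(B\times[n])$ be the full subcategories of fibrations pulled back from $B$. Then $\tR(B)$ and $\tL(B)$ are the bisimplicial spaces sending $([m],[n])$ to
\[
\Map\big([m],\cR_{[n]}(B\times[n])\big)\qquad\text{and}\qquad\Map\big([m],\cL_{[n]}(B\times[n])\big),
\]
respectively. The operation $(-)^{\coop}$ is precomposition with $([m],[n])\mapsto([m]^\op,[n]^\op)$.
\end{definition}

To see that these are the $(\infty,2)$-categories described in the introduction, let $\Fun^{\mathrm R}_{/B}(C,D)\subseteq\Fun_{/B}(C,D)$ be the full subcategory of fibrewise right adjoints. By straightening, $\cR_{[n]}(B\times[n])$ has the same space of objects as $\cR(B)$. Its space of morphisms from $C\times[n]$ to $D\times[n]$ is $\Map([n],\Fun^{\mathrm R}_{/B}(C,D))$. Hence $\tR(B)$ is a complete $2$-fold Segal space with underlying $\infty$-category $\cR(B)$ and mapping $\infty$-categories $\Fun^{\mathrm R}_{/B}(C,D)$. The cartesian case is the same.

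\begin{theorem}\label{thm:two}
The equivalences of Theorem~\ref{thm:one} extend to equivalences of $(\infty,2)$-categories $\tR(B)\simeq\tL(B^\op)^{\coop}$, natural in $B\in\Cat^\op$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:one} gives equivalences $\cR(B\times[n])\simeq\cL(B^\op\times[n]^\op)^\op$, natural in $B$ and $[n]$. By naturality along the projection $B\times[n]\to B$, they match the fibrations pulled back from $B$ with those pulled back from $B^\op$. So we obtain equivalences
\[
\Map\big([m],\cR_{[n]}(B\times[n])\big)\simeq\Map\big([m]^\op,\cL_{[n]^\op}(B^\op\times[n]^\op)\big),
\]
natural in $B$, $[m]$ and $[n]$. For $n=0$ these recover Theorem~\ref{thm:one}.
\end{proof}

\subsection{Mates and monoidal adjunctions}\label{subsec:mates}
Let $g\colon C\to D$ be a functor over $B$ between cocartesian fibrations, and let $\beta\colon b\to b'$. The image under $g$ of $c\to\beta_!c$ factors, naturally in $c\in C_b$, through the cocartesian edge $gc\to\beta_!gc$. This defines the lax naturality square $\rho_\beta\colon\beta_!g_b\to g_{b'}\beta_!$ of $g$. For a functor $f\colon D^\vee\to C^\vee$ over $B^\op$, applying this to $f^\op\colon D^\vop\to C^\vop$ and taking opposites defines the oplax naturality square $\lambda_\beta\colon f_{b'}\beta_!\to\beta_!f_b$ of $f$.

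\begin{proposition}\label{prop:mates}
Let $g\colon C\to D$ be a morphism in $\cR(B)$ and let $f=\Adj(g)$. Then $\lambda_\beta$ is the mate of $\rho_\beta$, that is, the composite
\[
f_{b'}\beta_!\xrightarrow{\ \eta\ }f_{b'}\beta_!g_bf_b\xrightarrow{\ \rho_\beta\ }f_{b'}g_{b'}\beta_!f_b\xrightarrow{\ \epsilon\ }\beta_!f_b,
\]
where $\eta$ and $\epsilon$ are the unit and counit of the fibrewise adjunctions.
\end{proposition}

\begin{proof}
Evaluate \eqref{eq:theta} on the cocartesian edges $(d,c)\to(\beta_!d,\beta_!c)$ of $D^\vop\times_BC$. The image of such an edge in $C^\vop\times_BC$ is a cocartesian edge followed by $(\lambda_\beta^\op,\id)$. Its image in $D^\vop\times_BD$ is a cocartesian edge followed by $(\id,\rho_\beta)$. By Construction~\ref{con:hom} we therefore get a commutative square
\[
\begin{tikzcd}
\Map_{C_b}(f_bd,c) \arrow[r,"\sim"] \arrow[d,"u\,\mapsto\,\beta_!(u)\circ\lambda_\beta"'] & \Map_{D_b}(d,g_bc) \arrow[d,"v\,\mapsto\,\rho_\beta\circ\beta_!(v)"] \\
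\Map_{C_{b'}}(f_{b'}\beta_!d,\beta_!c) \arrow[r,"\sim"] & \Map_{D_{b'}}(\beta_!d,g_{b'}\beta_!c),
\end{tikzcd}
\]
natural in $(d,c)\in D_b^\op\times C_b$. Restrict it along $\id\times f_b$ and take ends over $D_b$. By the end formula for spaces of natural transformations \cite[Proposition 5.1]{GHN}, the two composites become homotopic maps $\Nat(f_b,f_b)\to\Nat(\beta_!,g_{b'}\beta_!f_b)$. One sends the identity to the adjunct of $\lambda_\beta$, and the other sends it to $\rho_\beta f_b\circ\beta_!\eta$. Taking adjuncts gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The equivalence constructed in \cite{HHLN} also satisfies \eqref{eq:theta}, by Theorem 3.3.2 there. It therefore agrees with ours on every object and every $1$-morphism.
\end{remark}

Finally, let $O$ be an $\infty$-operad. An $O$-monoidal $\infty$-category is a cocartesian fibration $C\to O$ whose classifying functor satisfies the Segal condition: the inert maps $x\to x_i$ from an object to its colours induce an equivalence $C_x\simeq\prod_iC_{x_i}$. Let $\MonR\subseteq\tR(O)$ be the locally full sub-$2$-category with these objects and with the morphisms that preserve cocartesian lifts of inert maps. Define $\MonL\subseteq\tL(O^\op)$ in the same way, using cartesian lifts. The remaining step is as in \cite[\S3.4]{HHLN}.

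\begin{proof}[Proof of Corollary~\ref{cor:B}]
We show that $\Adj$ matches these two sub-$2$-categories; naturality in $O$ is then inherited from Theorem~\ref{thm:A}. The objects correspond because $C$ and $C^\vee$ have the same classifying functor. For a morphism $g$ in $\cR(O)$ between $O$-monoidal $\infty$-categories and $f=\Adj(g)$, we must show that $\rho_\beta$ is invertible for all inert $\beta$ if and only if $\lambda_\beta$ is invertible for all inert $\beta$.

Assume the former, and let $\beta\colon x\to x'$ be inert. If $x$ has colours $(x_i)_{i\in I}$, then $x'$ has colours $(x_i)_{i\in J}$ for a subset $J\subseteq I$. The Segal conditions identify $\rho_\beta$ with the commutative square formed by $\prod_{i\in I}g_{x_i}$, $\prod_{i\in J}g_{x_i}$ and the two projections. The unit and counit of a product of adjunctions are formed factorwise, so the mate of this square is invertible by a triangle identity. By Proposition~\ref{prop:mates} this mate is $\lambda_\beta$. The converse follows by the same argument, since $\rho_\beta$ is in turn the mate of $\lambda_\beta$.
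\end{proof}

\end{document}
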